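# Three-arrow calculi and complete Segal spaces without hammocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low and Mazel-Gee proved that the classification diagram of a relative category with a homotopical three-arrow calculus is a Segal space up to Reedy-fibrant replacement. Given two-out-of-three, they showed that it is complete exactly when the relative category is saturated. The known proofs pass through a space of zigzags of all lengths and then use a reduction theorem to return to short zigzags. We give a proof that needs neither. The Segal condition follows from Quillen's Theorems A and B and three explicit natural transformations. The argument works under a strictly weaker hypothesis.

## 1. Introduction

### The theorem

A *relative category* is a small category $C$ with a subcategory $W$ containing all objects. The arrows of $W$ are called *weak equivalences*. Put $\operatorname{Ho}C=C[W^{-1}]$. We call $C$ *saturated* if every arrow of $C$ that becomes invertible in $\operatorname{Ho}C$ lies in $W$.

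We apply homotopical terms to categories through their classifying spaces. Thus natural transformations give homotopies, and a functor with an adjoint is a homotopy equivalence.

In a *zigzag* in $C$, every left-pointing arrow is required to lie in $W$. Zigzags of a fixed shape form a category, whose morphisms are the natural transformations with components in $W$. For zigzags *from $x$ to $y$*, the two end components are required to be identities.

Let $R_n$ be the category of zigzags $a_0\to\cdots\to a_n$, so that $R_0=W$. The nerves of the $R_n$ form Rezk's *classification diagram* $NR_\bullet$.

Following [LM, Definition 4.1], we say that $C$ admits a *homotopical three-arrow calculus* if, for all $k,l\ge0$ and all objects $x,y$, inserting an identity gives a homotopy equivalence
$$
\{x\leftarrow\bullet\xrightarrow{(k)}\bullet\xrightarrow{(l)}\bullet\leftarrow y\}
\longrightarrow
\{x\leftarrow\bullet\xrightarrow{(k)}\bullet\leftarrow\bullet\xrightarrow{(l)}\bullet\leftarrow y\}
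$$
between categories of zigzags from $x$ to $y$. Here $\xrightarrow{(k)}$ denotes a chain of $k$ right-pointing arrows.

**Main Theorem** (Low and Mazel-Gee [LM, Theorem 4.11]). *Let $C$ admit a homotopical three-arrow calculus, and let $\eta\colon NR_\bullet\to S_\bullet$ be any Reedy-fibrant replacement.*

1. *$S$ is a Segal space.*
2. *If $W$ has the two-out-of-three property, then $S$ is complete if and only if $C$ is saturated.*

### Previous proofs

Rezk [R, Theorem 8.3] proved that $S$ is a complete Segal space when $C$ is a simplicial model category. Bergner [Be] extended this to model categories, and Barwick and Kan [BK2] to partial model categories. I know of three proofs of the Segal condition in the generality above.

* **Low and Mazel-Gee** [LM] apply Theorem B. To verify its hypothesis they use the hammock localization, its invariance under weak equivalences, and the Dwyer–Kan theorem reducing hammocks to three-arrow zigzags [DK, 3.3 and 6.2]. They then handle longer chains with two-sided Grothendieck constructions [DK, 9.4 and 9.6].
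* **Mazel-Gee** [M, Theorem 5.1] carries that proof over to relative $\infty$-categories.
* **Arakawa and Cnossen** [AC, Corollary 2.5] give a more conceptual proof, also for relative $\infty$-categories. They form a simplicial space as a colimit over all zigzag shapes and show that it is the Segalification of the classification diagram [AC, Theorem 1.9]. They combine this with a reduction theorem for fractions [AC, Theorem 2.4].

The last two papers prove much else, and we do not reprove their other results.

### What is new

The contribution is the proof in Section 3. It uses no hammock localization, no category of zigzag shapes or colimit over it, and no reduction theorem. For each $n$ it uses one auxiliary shape, with free or anchored ends, and one case of the hypothesis, namely $(k,l)=(1,n)$.

The key point is Step 2. To undo the effect of a weak equivalence $w$ on a zigzag, one adds a detour along $w$. This idea is familiar for zigzags of unbounded length: it underlies [DK, 3.3], and it appears in [AC, Lemma 1.14] with homotopies similar to ours. There the detour is absorbed by passing to longer and longer shapes. We observe that one application of the hypothesis removes it, so the longer shapes are never needed.

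The proof also gives the theorem under a strictly weaker, one-sided hypothesis, which we characterize in Section 5.

Checking the Segal condition by a pullback form of Theorem B goes back to [BK1, BK2]. The end of the completeness argument follows [R] and [LM]. We precede it with a direct argument on path components, so that no computation of mapping spaces is required. No result of [LM], [M], [AC] or [DK] is used.

## 2. Quillen's theorems

For functors $p\colon A\to W$ and $q\colon B\to W$, the comma category $(p\downarrow q)$ has objects $(a,\,b,\,pa\to qb)$. It contains the strict pullback $A\times_WB$ as the objects whose arrow is an identity. An arrow $w\colon x\to x'$ of $W$ induces $w_*\colon(p\downarrow x)\to(p\downarrow x')$ by composition. We say that $p$ has *property B* if every $w_*$ is a homotopy equivalence.

The following two results hold for arbitrary small categories.

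**Theorem A** (relative form; see [Q, §1] and [C, Théorème 1.1]). *Let $u\colon A'\to A$ and $p\colon A\to W$ be functors. If $(pu\downarrow x)\to(p\downarrow x)$ is a homotopy equivalence for every $x\in W$, then so is $u$. The same holds with $(x\downarrow pu)\to(x\downarrow p)$.*

**Theorem B** ([Q, §1]; for pullbacks, [BK1, 3.5] with $n=1$). *Let $p\colon A\to W$ have property B. Then $(p\downarrow x)$ is the homotopy fibre of $p$ over $x$. Moreover, for any $q\colon B\to W$, the strict pullback $A\times_WB$ is a homotopy pullback if and only if its inclusion in $(p\downarrow q)$ is a homotopy equivalence.*

For the reader's convenience, we recall how these forms follow from the classical sources. The inclusion $A\to(p\downarrow\mathrm{id}_W)$ has a right adjoint, and its target is the Grothendieck construction of $x\mapsto(p\downarrow x)$. So Theorem A follows from the homotopy invariance of Grothendieck constructions [T, Theorem 1.2]. Its second form follows by taking opposites.

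For the pullback form of Theorem B, note that $(p\downarrow q)\to B$ is the base change of $(p\downarrow\mathrm{id}_W)\to W$. Both are opfibrations with transition functors of the form $w_*$. By the corollary to Theorem B in [Q], their fibres are homotopy fibres, so the base change square is homotopy cartesian. The square defining $A\times_WB$ maps to it by homotopy equivalences at the corners $A$, $B$ and $W$, which gives the claim.

## 3. The Segal condition

Write $\mathrm{dom}$ and $\mathrm{cod}$ for the functors to $W$ that take a zigzag to its first and last vertex. Since $S$ is Reedy fibrant, the fibre products $S_1\times_{S_0}\cdots\times_{S_0}S_1$ are homotopy fibre products. By induction on $n$, it follows that $S$ is a Segal space if and only if the strict pullback square
$$
\begin{array}{ccc}
R_{n+1}&\longrightarrow&R_n\\
\downarrow&&\quad\ \downarrow{\scriptstyle\mathrm{dom}}\\
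R_1&\xrightarrow{\ \mathrm{cod}\ }&W
\end{array}
\tag{1}
$$
is homotopy cartesian for every $n\ge1$.

Fix $n\geq 1$. The comma category $(\mathrm{dom}\downarrow\mathrm{cod})$ associated with (1) is the category $Z_n$ of zigzags
$$
b_0\to b_1\leftarrow a_0\to\cdots\to a_n .
$$
The inclusion $i\colon R_{n+1}\to Z_n$ inserts an identity as the left-pointing arrow. By Theorem B, it suffices to show that $i$ is a homotopy equivalence and that $\mathrm{dom}\colon R_n\to W$ has property B.

For $A=R_m$ or $A=Z_n$, let $A(x)$ be the comma category $(\mathrm{dom}\downarrow x)$. Its objects are the zigzags in $A$ with a weak equivalence $x\leftarrow\bullet$ attached on the left. Let $A(x,y)$ be the comma category $(y\downarrow\mathrm{cod})$ of $\mathrm{cod}\colon A(x)\to W$. Its objects also have a weak equivalence $\bullet\leftarrow y$ attached on the right.

### Step 1: $i$ is a homotopy equivalence

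The functor $i$ commutes with $\mathrm{dom}$ and $\mathrm{cod}$. The case $(k,l)=(1,n)$ of the three-arrow calculus says exactly that $i\colon R_{n+1}(x,y)\to Z_n(x,y)$ is a homotopy equivalence for all $x,y$. Theorem A, applied over $\mathrm{cod}$, gives:
$$
i\colon R_{n+1}(x)\to Z_n(x)\ \text{ is a homotopy equivalence for every }x.
\tag{H}
$$
Theorem A, applied over $\mathrm{dom}$, now shows that $i\colon R_{n+1}\to Z_n$ is a homotopy equivalence.

### Step 2: $\mathrm{dom}\colon R_n\to W$ has property B

The degeneracy $s_0\colon R_n\to R_{n+1}$ prefixes an identity, and the face $d_1\colon R_{n+1}\to R_n$ composes the first two arrows. Both commute with $\mathrm{dom}$. By (H), we may define, in the homotopy category of spaces,
$$
j=i\,s_0\colon R_n(x)\to Z_n(x),\qquad r=d_1\,i^{-1}\colon Z_n(x)\to R_n(x)
$$
for every $x$. Then $rj=d_1s_0=1$. Also $r$ commutes with every $w_*$, because $i$ and $d_1$ do.

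Given $w\colon x\to x'$ in $W$, define the detour functor $D\colon R_n(x')\to Z_n(x)$ by
$$
(x'\xleftarrow{v}a_0\to\cdots\to a_n)\ \longmapsto\ (x=x\xrightarrow{w}x'\xleftarrow{v}a_0\to\cdots\to a_n).
$$
For an object $x\xleftarrow{u}a_0\to\cdots$ of $R_n(x)$, we have the commutative diagram
$$
\begin{array}{rcccccccl}
j:&x&\xleftarrow{\ u\ }&a_0&=&a_0&=&a_0&\to\cdots\\
&\|&&\downarrow{\scriptstyle u}&&\downarrow{\scriptstyle wu}&&\|&\\
Dw_*:&x&=&x&\xrightarrow{\ w\ }&x'&\xleftarrow{\ wu\ }&a_0&\to\cdots
\end{array}
$$
For an object $x'\xleftarrow{v}a_0\to\cdots$ of $R_n(x')$, we have the commutative diagram
$$
\begin{array}{rcccccccl}
j:&x'&\xleftarrow{\ v\ }&a_0&=&a_0&=&a_0&\to\cdots\\
&\|&&\downarrow{\scriptstyle v}&&\downarrow{\scriptstyle v}&&\|&\\
&x'&=&x'&=&x'&\xleftarrow{\ v\ }&a_0&\to\cdots\\
&\|&&\uparrow{\scriptstyle w}&&\|&&\|&\\
w_*D:&x'&\xleftarrow{\ w\ }&x&\xrightarrow{\ w\ }&x'&\xleftarrow{\ v\ }&a_0&\to\cdots
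\end{array}
$$
The omitted vertical arrows are identities. All vertical arrows lie in $W$, and both diagrams are natural in the given object. Hence $Dw_*\simeq j$ and $w_*D\simeq j$. In the homotopy category we obtain
$$
(rD)\,w_*=rj=1,\qquad w_*\,(rD)=r\,w_*D=rj=1 .
$$
So $w_*\colon R_n(x)\to R_n(x')$ is a homotopy equivalence. This proves part 1 of the Main Theorem. $\square$

## 4. Completeness

We recall the definitions from [R, §§5–6]. The Segal space $S$ has a homotopy category $\operatorname{Ho}S$. Its objects are the vertices of $S_0$, and its morphisms are the path components $[e]$ of the fibres of $S_1\to S_0\times S_0$. Every composable pair of vertices of $S_1$ is $(d_2\sigma,d_0\sigma)$ for some vertex $\sigma$ of $S_2$, and $[d_0\sigma]\circ[d_2\sigma]=[d_1\sigma]$ for every such $\sigma$.

The vertices $e$ with $[e]$ invertible span a union of components $S_{\mathrm{eq}}\subseteq S_1$ [R, Lemma 5.8]. The Segal space is *complete* if $s_0\colon S_0\to S_{\mathrm{eq}}$ is a weak homotopy equivalence.

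**Lemma.** *An arrow $f\colon x\to y$ of $C$ is invertible in $\operatorname{Ho}C$ if and only if $[\eta f]$ is invertible in $\operatorname{Ho}S$.*

*Proof.* The assignment $f\mapsto[\eta f]$ is a functor $C\to\operatorname{Ho}S$. It inverts every weak equivalence $w$, since $(w,1)$ is a morphism in $R_1$ from $w$ to an identity. So it factors through $\operatorname{Ho}C$, which proves "only if".

Conversely, suppose $[\eta f]$ is invertible. A left inverse gives a vertex $\sigma$ of $S_2$ with $d_2\sigma=\eta f$ and with $d_1\sigma$ in the component of $\eta(1_x)$. Since $\eta$ is bijective on components in every degree, there is a chain $\bullet\xrightarrow{f'}\bullet\xrightarrow{g}\bullet$ in $R_2$ that maps to the component of $\sigma$. For the same reason, $f'$ is connected to $f$ in $R_1$, and $gf'$ is connected to $1_x$.

Connected objects of $R_1$ become isomorphic in the arrow category of $\operatorname{Ho}C$. So $gf'$ is invertible in $\operatorname{Ho}C$. Hence $f'$ has a left inverse there, and therefore so does $f$. The same argument with $d_0$ in place of $d_2$ gives $f$ a right inverse. $\square$

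*Proof of part 2.* Let $E\subseteq R_1$ be the full subcategory of arrows that become invertible in $\operatorname{Ho}C$. By the Lemma, $E$ is the union of the components of $R_1$ that correspond to $S_{\mathrm{eq}}$. So $S$ is complete if and only if $s_0\colon W\to E$ is a homotopy equivalence.

If $C$ is saturated, then $E$ is the arrow category of $W$, and $s_0$ is left adjoint to $\mathrm{dom}$. So $S$ is complete.

If $S$ is complete, then every $f\in E$ is connected in $R_1$ to an identity. By two-out-of-three, the source of a morphism of $R_1$ is a weak equivalence if and only if its target is. Hence $f\in W$, and $C$ is saturated. $\square$

The proof of the Main Theorem is now complete.

## 5. Complements

Nothing in this section is needed above.

The three-arrow calculus was used only to obtain (H). So **both parts of the Main Theorem hold whenever (H) holds for all $n\ge1$**.

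This hypothesis is strictly weaker. Suppose $W=C$. Deleting the free last vertex of a zigzag is then a homotopy equivalence, being adjoint to appending an identity. Repeating this reduces both $R_{n+1}(x)$ and $Z_n(x)$ to the contractible slice $W/x$, so (H) holds. Now take $W=C$ to be the poset $0\to1\leftarrow2\to3$. Then $R_2(0,3)$ is empty and $Z_1(0,3)$ is not, so there is no three-arrow calculus.

Condition (H) can be characterized exactly.

**Proposition 1.** *For any relative category, (H) holds for all $n\ge1$ if and only if $S$ is a Segal space and $\mathrm{dom}\colon R_n\to W$ has property B for all $n\ge1$.*

*Proof.* Section 3 proves "only if". For the converse, consider the strict pullback squares
$$
\begin{array}{ccccc}
R_{n+1}(x)&\longrightarrow&R_{n+1}&\longrightarrow&R_n\\
\downarrow&&\downarrow&&\quad\ \downarrow{\scriptstyle\mathrm{dom}}\\
R_1(x)&\longrightarrow&R_1&\xrightarrow{\ \mathrm{cod}\ }&W .
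\end{array}
$$
By Theorem B, the left column is obtained from the middle one by taking homotopy fibres of $\mathrm{dom}$ over $x$. So the left square is homotopy cartesian. The right square is homotopy cartesian by the Segal condition, and hence so is the rectangle. The comma category associated with the rectangle is $Z_n(x)$, so Theorem B gives (H). $\square$

The same method recovers the description of mapping spaces in [LM, Proposition 4.8].

**Proposition 2.** *If $C$ admits a homotopical three-arrow calculus, then the mapping space of $S$ from $\eta x$ to $\eta y$ is weakly equivalent to the nerve of the category $R_1(x,y)$ of zigzags $x\leftarrow\bullet\to\bullet\leftarrow y$.*

*Proof.* The functors and natural transformations of Step 2 leave the last vertex unchanged. That step therefore applies with $\bullet\leftarrow y$ attached throughout, using the calculus in place of (H). It shows that $R_1(-,y)$ sends arrows of $W$ to homotopy equivalences. The calculus is self-dual, so the same holds for $R_1(x,-)$.

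By Theorem B, $R_1(x)$ is the homotopy fibre of $\mathrm{dom}\colon R_1\to W$ over $x$. By its dual, $R_1(x,y)$ is the homotopy fibre of $\mathrm{cod}\colon R_1(x)\to W$ over $y$. So $R_1(x,y)$ is the homotopy fibre of $(\mathrm{dom},\mathrm{cod})\colon R_1\to W\times W$ over $(x,y)$, which $\eta$ identifies with the mapping space. $\square$
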